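# A short proof of Ising model selection by $\ell_1$-regularized logistic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravikumar, Wainwright and Lafferty showed that nodewise $\ell_1$-regularized logistic regression recovers an Ising graph with $p$ nodes and maximum degree $d$ from $n=\Omega(d^3\log p)$ samples, under conditions on the population Fisher information. We give a short proof based on the mean value theorem and Hoeffding's inequality. The linearization error of the gradient satisfies a linear inequality in its own norm, so there is no need to localize the estimator or to transfer incoherence to the sample. The proof requires only $n=\Omega(d^2\log p)$ and no upper eigenvalue bound. It covers every regularization parameter covered by the original argument. That argument uses an upper bound on the parameter which the printed statement omits, and we show by an example that the statement is false without one.

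## 1. Introduction

The graph of an Ising model records the conditional independence relations among a collection of binary variables. A standard way to estimate it is to fit an $\ell_1$-penalized logistic regression of each variable on the others and read off the nonzero coefficients. The basic guarantee for this method is Theorem 1 of Ravikumar, Wainwright and Lafferty [10]. Under two conditions on the population Fisher information, each regression has, with high probability, a unique solution that selects no false edge and every sufficiently strong true edge.

The proof in [10] uses the primal-dual witness method of Wainwright [13], and takes seven lemmas in two stages. The first stage assumes the conditions for the *sample* Fisher matrix. It confines the witness to a small ball by a convexity argument, and then bounds a Taylor remainder on that ball. The second stage transfers the conditions from population to sample, by perturbation bounds for eigenvalues, inverses and products. This stage produces the factor $d^3$.

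Later work on Ising models has kept the two-stage scheme [9, 16]. The closest alternative analyses are those of Bach [1] for logistic regression, and of Lee, Sun and Taylor [6] and Li et al. [7] for general $M$-estimators. Each rests on a local quadratic approximation whose validity must be secured separately. Each also assumes incoherence of the sample Hessian, and so replaces only the first stage. Other results avoid incoherence altogether [12, 15]. They threshold an estimate and need a sample size exponential in the total coupling strength at a node, so they do not imply the theorem of [10].

The contribution of this paper is a proof that needs neither the localization nor the transfer. It rests on a global inequality: the error made in linearizing the logistic gradient is at most twice the symmetrized Bregman divergence. At the witness, this divergence is of order at most $\lambda_n$ times the $\ell_1$ estimation error, where $\lambda_n$ is the regularization parameter. Entrywise sampling error in the Fisher matrix contributes a term of the same form. We can therefore linearize with the population matrix itself, and control all errors by one linear inequality.

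Several ingredients are known. The global inequality is a form of the self-concordance of the logistic loss identified by Bach [1], and one side of its scalar version is the comparison of secant and tangent slopes used by Faury et al. [3]. Huang and Zhang [5] bound the symmetrized Bregman divergence through the optimality conditions. Lin, Drton and Shojaie [8] combine population incoherence with entrywise deviations for a quadratic loss. Our uniqueness argument, through equality of fitted values, is standard [11]. To our recollection, Chapter 11 of [14] states without proof a version of the theorem with sample size of order $d^2\log p$, and we claim no priority for that rate.

Section 2 describes the model and the estimator, and Section 3 states the theorem. Section 4 contains the deterministic part of the proof and Section 5 the probabilistic part. Section 6, which the proof does not use, shows that $\lambda_n$ must be bounded above. Section 7 concludes.

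**Notation.** For a matrix $A$, we write $|\!|\!|A|\!|\!|_\infty=\max_j\sum_k|A_{jk}|$ and $\|A\|_{\max}=\max_{j,k}|A_{jk}|$. The extreme eigenvalues of a symmetric matrix are $\Lambda_{\min}$ and $\Lambda_{\max}$. Index sets as subscripts denote subvectors and submatrices, and $\widehat{\mathbb E}$ denotes the average over the sample.

## 2. Background and problem formulation

### 2.1. The Ising model

Let $(V,E)$ be a graph with $p\ge2$ nodes and degrees at most $d$, where $d\ge1$. We observe $n$ independent copies of a vector $X\in\{-1,1\}^p$ with distribution

$$
\mathbb P(x)\propto\exp\Big\{\sum_{(s,t)\in E}\theta^*_{st}x_sx_t\Big\}.
$$

Here $\theta^*_{st}\neq0$ on edges, and we set $\theta^*_{st}=0$ otherwise. The aim is to recover the edges and the signs of their weights.

### 2.2. Neighborhood-based logistic regression

Fix a node $r$, which we usually omit from the notation. Write $Z=(X_t)_{t\ne r}$ and $\theta^*=(\theta^*_{rt})_{t\neq r}$. Let $S$ be the set of neighbors of $r$, and let $S^c$ be its complement in $V\setminus\{r\}$. The conditional law of $X_r$ is

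$$
\mathbb P(X_r=y\mid Z)=\frac{e^{y\langle\theta^*,Z\rangle}}{2\cosh\langle\theta^*,Z\rangle},
\qquad\text{so}\qquad
\mathbb E[X_r\mid Z]=\tanh\langle\theta^*,Z\rangle .
$$

The signed neighborhood of $r$ is estimated by the sign pattern of a solution of

$$
\min_{\theta\in\mathbb R^{p-1}}\ \ell(\theta)+\lambda_n\|\theta\|_1,
\qquad
\ell(\theta):=\widehat{\mathbb E}\big[\log(2\cosh\langle\theta,Z\rangle)-X_r\langle\theta,Z\rangle\big],
\tag{1}
$$

where $\lambda_n>0$. The loss is convex and nonnegative, so the minimum is attained. Its gradient is

$$
\nabla\ell(\theta)=\widehat{\mathbb E}\big[(\tanh\langle\theta,Z\rangle-X_r)Z\big].
\tag{2}
$$

A vector $\theta$ solves (1) if and only if, for every $t\ne r$,

$$
|\nabla_t\ell(\theta)|\le\lambda_n,
\qquad\text{and}\qquad
\nabla_t\ell(\theta)=-\lambda_n\operatorname{sign}(\theta_t)\ \text{ if }\theta_t\ne0 .
\tag{3}
$$

## 3. Method and theoretical guarantees

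### 3.1. Assumptions

With $\eta:=1-\tanh^2\langle\theta^*,Z\rangle$, the population and sample Fisher information matrices at $r$ are

$$
Q^*:=\mathbb E[\eta ZZ^T],\qquad Q^n:=\widehat{\mathbb E}[\eta ZZ^T].
$$

We use the following conditions from [10], stated for a symmetric matrix $Q$. A condition on an empty block is void.

**(A1) Dependency condition.** $\Lambda_{\min}(Q_{SS})\ge C_{\min}$, for a constant $C_{\min}>0$.

**(A2) Incoherence condition.** $|\!|\!|Q_{S^cS}Q_{SS}^{-1}|\!|\!|_\infty\le1-\alpha$, for a constant $\alpha\in(0,1]$.

In [10], condition (A1) also requires $\Lambda_{\max}(\mathbb E[ZZ^T])\le D_{\max}$, which we do not need. Throughout, we put

$$
\gamma:=\frac{\alpha}{2-\alpha}\in(0,1].
$$

### 3.2. Statement of main result

**Theorem 1.** *Suppose that $Q^*$ satisfies (A1) and (A2) at every node. Let $L=192^2/(\gamma^4C_{\min}^2)$ and $K=\gamma^2/64$. If $n\ge Ld^2\log p$, then the range*

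$$
\frac{16}{\gamma}\sqrt{\frac{\log p}{n}}\ \le\ \lambda_n\ \le\ \frac{\gamma C_{\min}}{12\,d}
\tag{4}
$$

*is nonempty. For each $\lambda_n$ in this range, with probability at least $1-2\exp(-K\lambda_n^2n)$, the following hold at all nodes $r$ simultaneously.*

*(a) The program (1) has a unique solution $\widehat\theta$.*

*(b) The solution vanishes outside the neighborhood of $r$ and satisfies $\|\widehat\theta-\theta^*\|_2\le2\sqrt d\,\lambda_n/C_{\min}$. In particular, it selects with the correct sign every edge with $|\theta^*_{rt}|>2\sqrt d\,\lambda_n/C_{\min}$.*

Model selection consistency follows at once.

**Corollary 1.** *Take a sequence of models and regularization parameters satisfying the hypotheses of Theorem 1, with $\alpha$ fixed. If $\lambda_n^2n\to\infty$ and every edge weight exceeds $2\sqrt d\,\lambda_n/C_{\min}$ in absolute value, then the signed edge set is recovered with probability tending to one.*

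**Remarks.** (a) The lower bound in (4) and the form of the probability bound are those of [10, Theorem 1]. That theorem asks for $d^3$ in place of $d^2$, assumes the bound $D_{\max}$, and has the constant $10$ in place of $2$ in part (b).

(b) The printed statement in [10] has no upper bound on $\lambda_n$. Read literally, it is false (Section 6). Its proof sets $\lambda_n$ equal to the left endpoint of (4) and applies Lemma 4 of that paper, which requires

$$
\lambda_n\le\frac{\gamma C_{\min}^2}{100\,D_{\max}\,d}.
$$

The diagonal entries of $Q^*$ and $\mathbb E[ZZ^T]$ show that $C_{\min}\le1\le D_{\max}$ whenever the graph has an edge. Hence (4) contains every value of $\lambda_n$ to which the original argument applies. Upper bounds on $\lambda_n$ are explicit in [1, 6, 7].

(c) For any constant $\kappa\ge16/\gamma$, the choice $\lambda_n=\kappa\sqrt{(\log p)/n}$ satisfies (4) once $n\ge(12\kappa)^2d^2\log p/(\gamma C_{\min})^2$. For these choices, the upper bound is simply the sample size condition.

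### 3.3. Primal-dual witness for graph recovery

As in [10, 13], the *witness* $\widehat\theta$ is any minimizer of the objective in (1) among vectors supported on $S$. It exists because $\ell\ge0$, and it satisfies (3) for all $t\in S$. The next lemma, proved in Appendix A, says what remains to be checked.

**Lemma 1.** *If $\|\nabla_{S^c}\ell(\widehat\theta)\|_\infty<\lambda_n$ and $Q^n_{SS}$ is positive definite, then the witness $\widehat\theta$ is the unique solution of (1).*

## 4. Analysis under entrywise deviation bounds

In this section the node and the data are fixed, and $\delta:=\gamma\lambda_n/4$.

**Proposition 1.** *Let $Q$ satisfy (A1) and (A2), and let $\lambda_nd\le\gamma C_{\min}/12$. If*

$$
\|\nabla\ell(\theta^*)\|_\infty\le\delta
\qquad\text{and}\qquad
\|Q^n-Q\|_{\max}\le\delta,
\tag{5}
$$

*then conclusions (a) and (b) of Theorem 1 hold at $r$.*

### 4.1. Key technical result

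Write $G(u):=\nabla\ell(\theta^*+u)-\nabla\ell(\theta^*)$. The following bound does not require $u$ to be small.

**Lemma 2.** *For every $u\in\mathbb R^{p-1}$,*

$$
\|G(u)-Q^nu\|_\infty\le2\langle u,G(u)\rangle .
$$

The proof, in Appendix B, is one application of the mean value theorem.

### 4.2. Proof of Proposition 1

Let $\widehat\theta$ be the witness, and put

$$
u:=\widehat\theta-\theta^*,\qquad g:=\nabla\ell(\widehat\theta),\qquad R:=g-Qu .
$$

**Control of the remainder.** The vector $u$ is supported on $S$, and $\|g_S\|_\infty\le\lambda_n$. Hence $\langle u,G(u)\rangle\le(\lambda_n+\delta)\|u\|_1$. Applying (5) and Lemma 2 to

$$
R=\nabla\ell(\theta^*)+(Q^n-Q)u+\big(G(u)-Q^nu\big),
$$

we obtain

$$
\|R\|_\infty\le\delta+\delta\|u\|_1+2(\lambda_n+\delta)\|u\|_1\le\delta+3\lambda_n\|u\|_1 .
\tag{6}
$$

On the other hand, $u_S=Q_{SS}^{-1}(g_S-R_S)$, so (A1) gives

$$
\|u\|_2\le\frac{\sqrt d}{C_{\min}}\big(\lambda_n+\|R\|_\infty\big).
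\tag{7}
$$

Insert (7) into (6), using $\|u\|_1\le\sqrt d\,\|u\|_2$ and $3\lambda_nd/C_{\min}\le\gamma/4$. This yields

$$
\|R\|_\infty\le\frac{\gamma\lambda_n}{4}+\frac\gamma4\big(\lambda_n+\|R\|_\infty\big).
$$

Since $\gamma\le1$, it follows that

$$
\|R\|_\infty\le\tfrac23\gamma\lambda_n .
\tag{8}
$$

**Strict dual feasibility.** We have $g_{S^c}=Q_{S^cS}Q_{SS}^{-1}(g_S-R_S)+R_{S^c}$. By (A2) and (8),

$$
\|g_{S^c}\|_\infty\le(1-\alpha)\lambda_n+(2-\alpha)\|R\|_\infty\le\Big(1-\frac\alpha3\Big)\lambda_n<\lambda_n .
$$

**Uniqueness and sign recovery.** For a unit vector $v\in\mathbb R^S$, (A1) and (5) give

$$
v^TQ^n_{SS}v\ge C_{\min}-\delta\|v\|_1^2\ge C_{\min}-\delta d>0 .
$$

By Lemma 1, the witness is the unique solution of (1). It vanishes on $S^c$ by construction, and (7) and (8) give $\|u\|_2\le2\sqrt d\,\lambda_n/C_{\min}$. Any coordinate of $\theta^*$ exceeding this bound in absolute value keeps its sign in $\widehat\theta$. $\square$

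## 5. Entrywise convergence of scores and information matrices

We now prove Theorem 1. The condition $n\ge Ld^2\log p$ says exactly that the range (4) is nonempty. By Proposition 1, it suffices to verify (5) with $Q=Q^*$ at every node.

Hoeffding's inequality [4] states that an average of $n$ independent variables, each confined to an interval of length $2$, differs from its mean by more than $\delta$ with probability at most $2e^{-n\delta^2/2}$. This applies to each entry of $Q^n$, whose summands lie in $[-1,1]$. It also applies to each entry of $\nabla\ell(\theta^*)$ after conditioning on the $n$ copies of $Z$. Indeed, the summands in (2) are then independent and centered, and each takes two values at distance $2$.

Over all nodes there are $p\{(p-1)+(p-1)^2\}\le p^3$ entries. We have $n\delta^2/2=2K\lambda_n^2n$, and the lower bound in (4) gives $K\lambda_n^2n\ge4\log p$. So (5) fails at some node with probability at most

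$$
2p^3\exp(-2K\lambda_n^2n)\le2\exp(-K\lambda_n^2n).
$$

This proves Theorem 1. $\square$

Taking $Q=Q^n$ instead gives the counterpart under sample assumptions, as in [10, Proposition 1]. For $\lambda_n$ in the range (4), the probability that $Q^n$ satisfies (A1) and (A2) at every node while (a) or (b) fails obeys the same bound.

## 6. Necessity of an upper bound on the regularization parameter

Condition (A2) describes the loss near $\theta^*$. A large penalty moves the solution toward the origin, where selection is governed by ordinary correlations. The next lemma shows that the two can disagree.

**Lemma 3.** *There is an Ising model on seven nodes that satisfies (A1) and (A2) at every node and has nonadjacent nodes $r,r'$ such that*

$$
\mathbb E[X_rX_{r'}]>\max_{t\in S}\big|\mathbb E[X_rX_t]\big| ,
\tag{9}
$$

*where $S$ is the neighborhood of $r$.*

The model is constructed in Appendix C. Its layout, two nonadjacent nodes sharing all their neighbors, comes from Bento and Montanari [2]. The additional requirement here is that incoherence hold at every node.

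**Proposition 2.** *For the model of Lemma 3, there is a constant $\lambda>0$ such that, with $\lambda_n=\lambda$ and with probability tending to one as $n\to\infty$, every solution of (1) at $r$ selects a nonneighbor.*

*Proof.* Choose $\lambda$ strictly between the two sides of (9). Since $\nabla\ell(0)=-\widehat{\mathbb E}[X_rZ]$, the law of large numbers gives

$$
\|\nabla_S\ell(0)\|_\infty<\lambda<|\nabla_{r'}\ell(0)|
$$

with probability tending to one. By the optimality conditions, the origin then minimizes the objective among vectors supported on $S$, but does not solve (1). Hence no solution is supported on $S$. $\square$

In this example $p$ and $d$ are fixed, and one may take $D_{\max}=6$. All hypotheses printed in [10, Theorem 1] therefore hold for large $n$, whatever the constants $L$ and $K$. The asserted success probability $1-2\exp(-K\lambda^2n)$ tends to one, whereas the true one tends to zero.

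## 7. Conclusion

The selection guarantee for nodewise logistic regression follows from the two linear bounds (6) and (7), together with entrywise concentration. Only the population Fisher matrix is inverted, so the population and sample assumptions lead to the same sample size $d^2\log p$. Section 6 shows that some upper bound on $\lambda_n$ is necessary. It does not decide whether the order $1/d$ in (4) is the best possible.

## Appendix A: Proof of the uniqueness lemma

The witness satisfies (3) on $S$ by construction and on $S^c$ by hypothesis, so it solves (1). Let $\widetilde\theta$ be any solution, and put $v=\widetilde\theta-\widehat\theta$. Then $\langle v,Z\rangle=0$ at every sample point. Otherwise, strict convexity of $\log\cosh$ would give the midpoint of the two solutions a smaller objective value.

By (2), the two solutions therefore have the same gradient. Its entries on $S^c$ are smaller than $\lambda_n$ in absolute value, so (3) forces $\widetilde\theta_{S^c}=0$. Thus $v$ is supported on $S$, and

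$$
v_S^TQ^n_{SS}v_S=\widehat{\mathbb E}[\eta\langle v,Z\rangle^2]=0 .
$$

Positive definiteness gives $v=0$. $\square$

## Appendix B: Proof of Lemma 2

At a sample point, put $a=\langle\theta^*,Z\rangle$, $h=\langle u,Z\rangle$ and $D=\tanh(a+h)-\tanh a$. By the mean value theorem, $D=(1-\tanh^2\xi)h$ for some $\xi$ between $a$ and $a+h$. Since $\tanh$ is increasing and bounded by $1$ in absolute value,

$$
|D-\eta h|=|h|\,|\tanh^2\xi-\tanh^2a|\le2|h|\,|\tanh\xi-\tanh a|\le2hD .
$$

Now $G(u)=\widehat{\mathbb E}[DZ]$ and $Q^nu=\widehat{\mathbb E}[\eta hZ]$, and the entries of $Z$ are $\pm1$. Hence

$$
\|G(u)-Q^nu\|_\infty\le2\widehat{\mathbb E}[hD]=2\langle u,G(u)\rangle .\qquad\square
$$

## Appendix C: Proof of Lemma 3

Take nodes $r$, $r'$ and $S=\{0,1,2,3,4\}$. For $\beta>0$, let

$$
H:=\beta\Big(5\sum_{t=1}^4x_t-9x_0\Big),\qquad
\mathbb P(x)\propto\exp\Big\{(x_r+x_{r'})H+6\beta x_0\sum_{t=1}^4x_t+\sum_{1\le s<t\le4}x_sx_t\Big\}.
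$$

The graph is complete except for the pair $(r,r')$. We show that every sufficiently large $\beta$ works. Asymptotic notation refers to $q:=e^{-2\beta}\to0$.

Let $N$ be the number of $t\in\{1,\dots,4\}$ with $X_t\ne X_0$, so that $X_0H=\beta(11-10N)$. Given $X_S$, the spins $X_r$ and $X_{r'}$ are independent with mean $\tanh H$. At node $r$ we have $\eta=1/\cosh^2H$.

Define a tilted law of $X_S$ by $\widetilde{\mathbb E}[\,\cdot\,]=\mathbb E[\eta\,\cdot\,]/\mathbb E[\eta]$. Summing over $x_r$ and $x_{r'}$ produces a factor $4\cosh^2H$, which $\eta$ cancels up to a constant. Each configuration $x_S$ therefore has tilted probability $\Theta(q^{6N})$.

### C.1. Verification of the assumptions

Every configuration has positive probability, so (A1) holds at all nodes for some $C_{\min}>0$. Condition (A2) is void at the nodes of $S$. By symmetry, it remains to check it at $r$.

Since $Q^*_{r't}=\mathbb E[\eta X_t\tanh H]$, the row $b^T=Q^*_{r'S}(Q^*_{SS})^{-1}$ is the unique minimizer of $\widetilde{\mathbb E}(\tanh H-\langle b,X_S\rangle)^2$. Symmetry gives $b_1=\dots=b_4$. Multiplying the residual by $X_0$ shows that $f(N):=b_0+b_1(4-2N)$ is the least squares line, under the tilted law, for

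$$
F(N):=\tanh\big(\beta(11-10N)\big).
$$

Moreover, $\|b\|_1=|b_0|+4|b_1|=\max\{|f(0)|,|f(4)|\}$.

Let $f_0$ be the line agreeing with $F$ at $0$ and $1$. Then $f-f_0$ is the least squares line for $F-f_0$. The latter function is bounded uniformly in $\beta$ and vanishes unless $N\ge2$. Its tilted mean and its tilted covariance with $N$ are thus $O(q^{12})$. The tilted mean and variance of $N$ are $\Theta(q^6)$. Hence $f-f_0$ has slope $O(q^6)$ and intercept $O(q^{12})$.

Since $F(0)=(1-q^{11})/(1+q^{11})$ and $F(1)=(1-q)/(1+q)$, we obtain

$$
f(0)=1-2q^{11}+O(q^{12}),\qquad f(4)=1-8q+O(q^2).
$$

Both lie in $(0,1)$ for small $q$. Thus $\|b\|_1<1$, and (A2) holds for some $\alpha>0$.

### C.2. Comparison of correlations

Fix $t\in S$ and $\sigma\in\{-1,1\}$. Apply the identity $\tanh^2y-\tanh y=(e^{-2y}-1)/(2\cosh^2y)$ with $y=\sigma X_tH$ to get

$$
\mathbb E[X_rX_{r'}]-\sigma\,\mathbb E[X_rX_t]
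=\tfrac12\,\mathbb E[\eta]\,\Big(\widetilde{\mathbb E}\big[e^{-2\sigma X_tH}\big]-1\Big).
$$

A configuration with $x_t=x_0$ contributes $\Theta(q^{6N+\sigma(11-10N)})$ to the tilted expectation. For every $t\in S$, there are such configurations with $N=0$ and with $N=3$. If $\sigma=-1$, the first contributes $\Theta(q^{-11})$. If $\sigma=1$, the second contributes $\Theta(q^{-1})$. For small $q$, the tilted expectation therefore exceeds $1$ for all $t$ and $\sigma$, which proves (9). $\square$

## References

[1] Bach, F. (2010). Self-concordant analysis for logistic regression. *Electron. J. Stat.* 4. arXiv:0910.4627.

[2] Bento, J. and Montanari, A. (2011). On the trade-off between complexity and correlation decay in structural learning algorithms. arXiv:1110.1769.

[3] Faury, L., Abeille, M., Calauzènes, C. and Fercoq, O. (2020). Improved optimistic algorithms for logistic bandits. *ICML*. arXiv:2002.07530.

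[4] Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 13–30.

[5] Huang, J. and Zhang, C.-H. (2012). Estimation and selection via absolute penalized convex minimization and its multistage adaptive applications. *J. Mach. Learn. Res.* 13. arXiv:1112.6363.

[6] Lee, J. D., Sun, Y. and Taylor, J. E. (2015). On model selection consistency of regularized M-estimators. *Electron. J. Stat.* 9. arXiv:1305.7477.

[7] Li, Y.-H., Scarlett, J., Ravikumar, P. and Cevher, V. (2015). Sparsistency of $\ell_1$-regularized $M$-estimators. *AISTATS*. arXiv:1410.7605.

[8] Lin, L., Drton, M. and Shojaie, A. (2016). Estimation of high-dimensional graphical models using regularized score matching. *Electron. J. Stat.* 10. arXiv:1507.00433.

[9] Meng, X., Obuchi, T. and Kabashima, Y. (2023). On model selection consistency of Lasso for high-dimensional Ising models. *AISTATS*. arXiv:2110.08500.

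[10] Ravikumar, P., Wainwright, M. J. and Lafferty, J. D. (2010). High-dimensional Ising model selection using $\ell_1$-regularized logistic regression. *Ann. Statist.* 38, 1287–1319. arXiv:1010.0311.

[11] Tibshirani, R. J. (2013). The lasso problem and uniqueness. *Electron. J. Stat.* 7.

[12] Vuffray, M., Misra, S., Lokhov, A. Y. and Chertkov, M. (2016). Interaction screening: efficient and sample-optimal learning of Ising models. *NeurIPS*.

[13] Wainwright, M. J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). *IEEE Trans. Inform. Theory* 55, 2183–2202.

[14] Wainwright, M. J. (2019). *High-Dimensional Statistics: A Non-Asymptotic Viewpoint.* Cambridge University Press.

[15] Wu, S., Sanghavi, S. and Dimakis, A. G. (2019). Sparse logistic regression learns all discrete pairwise graphical models. *NeurIPS*. arXiv:1810.11905.

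[16] Xie, H. and Honorio, J. (2022). Meta learning for high-dimensional Ising model selection using $\ell_1$-regularized logistic regression. arXiv:2208.09539.
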